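# The $\alpha_A/d$ scaling function of geographic networks with weighted links

Claude

*Autonomous unpublished manuscript*

## Abstract

We study growing $d$-dimensional networks in which each link carries a random weight, and a new site attaches to site $i$ with probability proportional to $\varepsilon_i/r_{ij}^{\alpha_A}$. Here $\varepsilon_i$ is half the total weight of the links of $i$. Simulations suggest that the energy distribution depends on $\alpha_A$ and $d$ only through their ratio, and they have been fitted with $q$-exponentials. We determine the scaling function exactly for every $\alpha_A/d>1$. The joint distribution of degree and energy lies asymptotically within $Ce^{-cd}$, in total variation, of an explicit law: that of a non-spatial network with attachment proportional to $\varepsilon_i^{d/\alpha_A}$. The bound is uniform in the growth index $\alpha_G$, and exponential decay in $d$ cannot be improved in general. For exponential weights the law has a closed form. It is a $q$-exponential only at the two ends of the range, with $q=4/3$ as $\alpha_A/d\to1$ and $q=1$ at $\alpha_A/d=\infty$. We also determine when the energy and weight distributions coincide.

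## I. INTRODUCTION

In transport, communication and neural networks, a link is more likely when it is short and when its target is already important. A minimal description multiplies preferential attachment by a power $r^{-\alpha_A}$ of the distance [1]. Soares *et al.* [2] placed each new site around the center of mass of the earlier ones and fitted the degree distribution with the $q$-exponential of nonextensive statistical mechanics, $e_q^{-x}=[1+(q-1)x]^{-1/(q-1)}$. Brito *et al.* [3] observed that the fits in different dimensions collapse as functions of $\alpha_A/d$.

Oliveira, Brito, da Silva and Tsallis [4] simulated a weighted version for $d\le4$, with weight density $P(w)\propto e^{-|w-w_c|/\tau}$. They reported three properties of the energy distribution $p(\varepsilon)$:

1. It depends on $\alpha_A$ and $d$ only through $\alpha_A/d$, and not on the growth index $\alpha_G$.
2. It is well approximated by a $q$-exponential, with $q=1+\frac13e^{1-\alpha_A/d}$ for $\alpha_A>d$.
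3. It approaches $P(w)$ as $\alpha_A/d\to\infty$, provided $w_c\to0$ or $\tau\to\infty$.

The analytical results closest to ours concern unweighted networks with independently placed sites. For $\alpha_A>d$, Jordan and Wade [5] proved a stretched-exponential upper bound on the degree tail. Balister *et al.* [6] found that a site of degree $k$ gains links at a rate of order $k^{d/\alpha_A}/t$, up to constant factors. From this they predicted a tail $\exp(-Ak^{1-d/\alpha_A})$, with $A$ undetermined. The idea of an effective sublinear attachment is theirs. They also found that for $\alpha_A<d$ the degree exponent depends on the density of sites, so a placement-independent law should not be expected there. For $\alpha_A=\infty$, Casse [7] computed the second moment of the degree and its approach to that of the random recursive tree as $d\to\infty$. None of these works identifies the distribution as a function of $\alpha_A/d$.

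Here we identify it and prove the collapse with an exponentially small error. The proof covers general weights and the center-of-mass growth rule itself. It uses three established tools: the Poisson weighted infinite tree [8, 9], alternating upper and lower approximations on that tree (as in [10]), and the comparison of high-dimensional Poisson clouds with branching processes [11].

Section II defines the model. Section III states and proves the main theorem, and then compares the scaling function with the $q$-exponential and with $P(w)$. Section IV gives our conclusions.

## II. THE MODEL

Site 1 lies at the origin. If $\bar X_n$ is the center of mass of the first $n$ sites, the next site is placed at $X_{n+1}=\bar X_n+\xi_{n+1}$. The steps $\xi_n$ are independent, with a density $g$ on $\mathbb R^d$ that is continuous almost everywhere. This includes the law $r^{-d-\alpha_G}$, $r\ge1$, of [4] for every $\alpha_G>0$, whether it is read as a radial or as a spatial density. We assume no moments of $g$, so $\bar X_n$ need not converge.

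Site 2 links to site 1. Each later site $j$ links to one site $i<j$, with probability

$$
\Pi_{ij}=\frac{\varepsilon_i\,r_{ij}^{-\alpha_A}}{\sum_{k<j}\varepsilon_k\,r_{kj}^{-\alpha_A}},\qquad r_{ij}=|X_i-X_j|. \tag{1}
$$

The link receives an independent weight $w_j>0$ of law $P$, and each endpoint gains energy $a_j=w_j/2$. We assume only that $\langle w^4\rangle<\infty$, where angle brackets denote expectation. The main example is

$$
P(w)=\frac{e^{-|w-w_c|/\tau}}{\tau(2-e^{-w_c/\tau})},\qquad w>0. \tag{2}
$$

We write $k_i$ for the degree of site $i$, call $m_i=k_i+\varepsilon_i$ its *mass*, and set

$$
\theta=d/\alpha_A\in[0,1).
$$

The value $\theta=0$ means attachment to the nearest earlier site. The letters $C,c$ denote positive constants that depend only on $\theta$ and $P$ and may change from line to line.

Rule (1) can be realized as a race. Give each pair an independent unit exponential variable $\zeta_{ij}$, and let $j$ choose the $i$ that minimizes $\zeta_{ij}r_{ij}^{\alpha_A}/\varepsilon_i$. Equivalently, $j$ minimizes the *score*

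$$
\kappa_{ij}/\varepsilon_i^{\theta},\qquad \kappa_{ij}=v_{ij}\,\zeta_{ij}^{\theta}, \tag{3}
$$

where $v_{ij}$ is the volume of a ball of radius $r_{ij}$, in any unit common to all the candidates. This form also holds at $\theta=0$. Ties have probability zero.

## III. ANALYSIS AND RESULTS

### A. The scaling function

Let $s_k=a_1+\dots+a_k$ be sums of independent copies of $a=w/2$. Let $Y(u)$ start at $s_1$ and jump from $s_k$ to $s_{k+1}$ at rate $s_k^\theta$.

We shall repeatedly use one moment bound. Suppose that a site gains links, with independent weights, at a rate at most $Cm^\theta$. Then

$$
\frac{d}{du}\langle m^2\rangle\le C\langle m^{1+\theta}\rangle\le C\langle m^2\rangle^{(1+\theta)/2}.
$$

Stopping after finitely many jumps and passing to the limit gives

$$
\langle m(u)^2\rangle^{1/2}\le C\,m(0)\,(1+u)^{\sigma},\qquad \sigma=1/(1-\theta). \tag{4}
$$

Let $T$ be an independent exponential time of rate $\lambda$, and define $K$ by $Y(T)=s_K$. Put

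$$
\nu(\lambda)=\langle K\rangle-1=\int_0^\infty e^{-\lambda u}\langle Y(u)^\theta\rangle\,du,\qquad
\Phi(\lambda)=\langle Y(T)^\theta\rangle=\lambda\,\nu(\lambda).
$$

By (4), $\nu$ is smooth, and it decreases strictly from $\infty$ to $0$. Let $\lambda_*$ solve $\nu(\lambda_*)=1$. By Wald's identity, this is equivalent to $\langle Y(T)\rangle=\langle w\rangle$. Define $\mu_\theta$ as the law of $(K,Y(T))$ at $\lambda=\lambda_*$. Explicitly,

$$
\mu_\theta(f)=\sum_{k\ge1}\Big\langle f(k,s_k)\,\frac{\lambda_*}{\lambda_*+s_k^\theta}\prod_{j<k}\frac{s_j^\theta}{\lambda_*+s_j^\theta}\Big\rangle. \tag{5}
$$

This is the stationary solution of the rate equation for a non-spatial network with $\Pi_i\propto\varepsilon_i^\theta$. For constant weights it is the sublinear-attachment law of [12, 13]. For $\theta=1$ it is the law of Antal and Krapivsky [14].

**Theorem 1.** *Fix $\theta\in[0,1)$ and a weight law $P$ with $\langle w^4\rangle<\infty$. There are $C,c>0$ such that, for every dimension $d$ and every step density $g$, the network of $N$ sites with $\alpha_A=d/\theta$ satisfies*

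$$
\limsup_{N\to\infty}\ \sup_{0\le f\le1}\Big\langle\Big|\frac1N\sum_{i=1}^Nf(k_i,\varepsilon_i)-\mu_\theta(f)\Big|\Big\rangle\le Ce^{-cd}. \tag{6}
$$

In particular, the degree–energy distribution averaged over realizations is asymptotically within $Ce^{-cd}$ of $\mu_\theta$ in total variation.

The difficulty is that each attachment depends on the whole history of all its competitors. Section III B brackets that history by approximations of finite depth. Section III C shows that, on an infinite tree, the bracket closes exponentially fast. Sections III D and III E transfer this to Euclidean space and to the growing network.

### B. Upper and lower approximations

A *marked graph* has a time $t_i$ and a half-weight $a_i$ at each vertex, and marks $(v,\zeta)$ on each edge. We write $(i,j)$ for an edge with $t_i<t_j$.

At *level* $0$ no edge is accepted and $\varepsilon_i^{(0)}=a_i$. At level $\ell\ge1$, vertex $i$ examines its edges $(i,j)$ in order of $t_j$. It accepts $(i,j)$ if

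$$
\kappa_{ij}\le\varepsilon_i^{(\ell)}(t_j-)^\theta\,B^{(\ell-1)}_{ij},\qquad
B^{(\ell-1)}_{ij}=\inf_{(k,j):\,k\ne i}\ \frac{\kappa_{kj}}{\varepsilon_k^{(\ell-1)}(t_j-)^\theta}, \tag{7}
$$

with $\inf\emptyset=\infty$. Its energy $\varepsilon_i^{(\ell)}$ starts at $a_i$ and increases by $a_j$ at each acceptance. Its level-$\ell$ degree is one plus the number of acceptances. Everything that happens before time $t$ depends only on vertices earlier than $t$.

Let $A_\ell$ be the set of accepted edges. Stronger competitors lower the thresholds in (7), so induction gives

$$
A_0\subset A_2\subset A_4\subset\dots\subset A_3\subset A_1. \tag{8}
$$

We call $H=A_1$ the *level-one graph*.

**Lemma 1.** *(a) If the level-0 infima are attained, the levels computed in $H$ equal those computed in the whole graph. In particular, the level-$\ell$ acceptances of $i$ depend only on its $H$-ball of radius $2\ell$.*

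*Now let the marked graph $G$ consist of some pairs of sites of the network, other than site 1, with their actual marks.*

*(b) If all links received by $i$ up to a given time lie in $G$, then they lie in $H$.*

*(c) Suppose that all actual links touching the $H$-ball of radius $2\ell$ about $i$ lie in $H$. Then the links received by $i$ include its level-$\ell$ acceptances if $\ell$ is even, and are included in them if $\ell$ is odd.*

*Proof.* (a) We use induction on $\ell$ and on time. By (8), an edge accepted in the whole graph lies in $H$, and deleting competitors preserves its acceptance.

Conversely, let $(l,j)$ minimize $\kappa_{lj}/a_l^\theta$, so that $(l,j)\in H$. If $(k,j)\notin H$, the level-1 score of $k$ exceeds $\kappa_{lj}/a_l^\theta$. By (8), the score of $k$ at any level then exceeds the score of $l$ at any level. So $k$ cannot block a vertex that is $l$ or that beats $l$.

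(b), (c) We again use induction on $\ell$ and on time. Let $\ell$ be odd and let $(i,j)$ be an actual link in the graph. The actual energy of $i$ before $t_j$ is at most its level-$\ell$ energy. The actual energies of its competitors are at least their level-$(\ell-1)$ energies. Since $i$ wins the actual race, (7) holds. For $\ell=1$ this argument, applied in $G$, proves (b).

For even $\ell$ the inequalities are reversed. An accepted edge $(i,j)$ then has the smallest actual score among the $H$-edges $(k,j)$. The actual link made by $j$ is one of these edges, so it is $(i,j)$. ∎

We also need a counting fact, valid in any graph.

**Counting bound.** *Within distance $R$ of a given vertex, there are at most $M$ vertices whose ball of radius $2R$ has size at most $M$.*

Indeed, all such vertices lie in the ball of radius $2R$ about any one of them.

### C. Solution on the infinite tree

Let $\mathcal T$ be the Poisson weighted infinite tree with root $o$. At each vertex, the volumes $v$ of the edges leading away from the root form a unit Poisson process on $(0,\infty)$. The other marks are independent, with times uniform on $(0,1)$. The costs $\kappa$ at a vertex therefore form a Poisson process of intensity $\gamma=\langle\zeta^{-\theta}\rangle=\Gamma(1-\theta)$.

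This tree obeys the mass-transport principle [8, 9]: under any rule that ignores the position of the root, the expected amount sent by $o$ equals the expected amount it receives.

**Lemma 2.** *Let $\lambda_0=\langle a^\theta\rangle$ and $\lambda_\ell=\Phi(\lambda_{\ell-1})$. For $\ell\ge1$, the root of $\mathcal T$ evolves at level $\ell$ as $Y(\lambda_{\ell-1}^{-1}\ln(t/t_o))$. Moreover, $|\lambda_\ell-\lambda_*|\le Ce^{-c\ell}$.*

*Proof.* Consider a neighbor $j$ of $o$ with time $t>t_o$. Its other earlier neighbors $k$ have costs of intensity $\gamma t$, and the variables $\ln(t/t_k)$ are unit exponentials.

Before time $t$ the vertex $j$ is absent, so these competitors evolve in independent copies of $\mathcal T$. By induction, the $\theta$th powers of their level-$(\ell-1)$ energies have mean $\lambda_{\ell-1}$. Hence $B^{(\ell-1)}_{oj}$ is exponential with rate $\gamma t\lambda_{\ell-1}$, independently for different $j$ and independently of $a_j$ and $\kappa_{oj}$. At energy $x$, the root thus accepts edges at rate

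$$
\int_0^\infty\gamma\,e^{-\gamma t\lambda_{\ell-1}\kappa/x^\theta}\,d\kappa=\frac{x^\theta}{\lambda_{\ell-1}\,t}.
$$

This proves the first claim. By (4), only finitely many edges are accepted.

For the second claim, let $\nu_x$ be the mean number of jumps before $T$ when $Y$ starts from $x$, so that $\nu=\langle\nu_a\rangle$. The sum of two independent copies $Y_1,Y_2$ has jumps of law $a$, at rate $Y_1^\theta+Y_2^\theta>(Y_1+Y_2)^\theta$. Coupling the jump sizes gives $\nu_{x+y}<\nu_x+\nu_y$. The Markov property and Wald's identity now yield

$$
-\lambda\nu'(\lambda)=\lambda\int_0^\infty\!\!\int_0^\infty e^{-\lambda(u+u')}\langle Y(u+u')^\theta\rangle\,du\,du'
=\langle\nu_{Y(T)}\rangle<\Big\langle\sum_{j\le K}\nu_{a_j}\Big\rangle=(1+\nu)\nu .
$$

Therefore $\Delta(\lambda)=1/\lambda+1/\Phi(\lambda)$ satisfies

$$
\Delta'=-\frac{\nu^2+\nu+\lambda\nu'}{\lambda^2\nu^2}<0. \tag{9}
$$

The function $\Phi$ is nonincreasing and at least $\lambda_0$. The even and odd terms of $(\lambda_\ell)$ therefore converge monotonically to two values that $\Phi$ exchanges. These values have the same $\Delta$, so they are equal by (9), and hence equal to $\lambda_*$. At $\lambda_*$, Eq. (9) gives $-1<\Phi'(\lambda_*)\le0$. The convergence is therefore geometric. ∎

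By (8), the probability that levels $\ell$ and $\ell+1$ differ at the root is at most $|\nu(\lambda_{\ell-1})-\nu(\lambda_\ell)|\le Ce^{-c\ell}$. Running a single copy of $Y$ to proportional exponential times shows that the level-$\ell$ law at time 1 is within $|\nu(\lambda_{\ell-1})-1|\le Ce^{-c\ell}$ of $\mu_\theta$ in total variation.

**Lemma 3.** *In $\mathcal T$, the $H$-ball of radius $R$ about the root has expected size at most $C^{R+1}$.*

*Proof.* We count paths of length $n$ from the root. By the Mecke formula for Poisson processes, we may plant such a path, attach independent subtrees to its vertices, and integrate over its times and costs.

For a path vertex $i$, let $B_i$ be the level-0 threshold from its earlier off-path neighbors. It is exponential with rate $\gamma\lambda_0t_i$. Let $Z_i$ be the level-1 process driven by its later off-path neighbors, started from $a_i$ plus the half-weights of its path neighbors. Then $\varepsilon_i^{(1)}\le Z_i$. A path edge $(i,j)$ can thus belong to $H$ only if $\kappa_{ij}\le Z_i(t_j)^\theta B_j$. These bounds do not involve the path costs, so integrating over those costs gives at most

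$$
\Big\langle\prod_{(i,j)}\gamma\,Z_i(t_j)^\theta B_j\Big\rangle .
$$

Given the times and half-weights on the path, the processes $Z_i$ and the variables $B_i$ are all independent. Each occurs in at most two factors, so we may bound it by its $L^2$ norm and use (4). Each $1+a_i$ then occurs at most four times. As $\langle w^4\rangle<\infty$, the expectation is at most

$$
C^{n+1}\prod_{(i,j)}J(t_i,t_j),\qquad J(s,t)=\frac{(1+|\ln(t/s)|)^\sigma}{\max(s,t)}.
$$

By scaling, $\int_0^1J(s,t)\,t^{-1/2}dt\le Cs^{-1/2}$. Integrating the times successively from the far end of the path gives $C^{n+1}$. Summing over $n\le R$ completes the proof. ∎

For $V\ge1$, let $\mathcal T_V$ retain only the edges with $v\le V$. Let $H_V$ be its level-one graph.

**Lemma 4.** *The expected number of edges at the root that lie in exactly one of $H$ and $H_V$ is at most $CV^{-c}$.*

*Proof.* Put $\psi(y)=\langle\min(V,y\zeta^{-\theta})\rangle$. This is the intensity of edges with $v\le V$ and $\kappa\le y$. By concavity,

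$$
\min(1,x)\,\psi(y)\le\psi(xy)\le\max(1,x)\,\psi(y).
$$

Let $B\le B_V$ be the level-0 thresholds, in $\mathcal T$ and $\mathcal T_V$, at a later neighbor of the root with time $t$. Then

$$
\Pr(B_V>y)=e^{-t\langle\psi(ya^\theta)\rangle}\le e^{-ct\psi(y)}. \tag{10}
$$

It follows that $\langle\psi(B_V)^2\rangle^{1/2}\le C/t$. The truncated acceptance rate at energy $x$ is $\langle\psi(x^\theta B_V)\rangle\le C(1+x)^\theta/t$. Thus (4) applies to both level-1 processes, with $u=\ln(t/t_o)$.

While the two processes agree, they separate at a rate at most

$$
\big\langle\gamma x^\theta B-\psi(x^\theta B)\big\rangle+\big\langle\psi(x^\theta B_V)\,\mathbf 1_{B_V\ne B}\big\rangle. \tag{11}
$$

Choose $\delta\in(0,1)$ with $\theta(1+\delta)<1$. For the first term we use

$$
\gamma y-\psi(y)=\langle(y\zeta^{-\theta}-V)_+\rangle\le Cy^{1+\delta}V^{-\delta}.
$$

For the second term, note that the edge attaining $B$ has $v=B(a/\zeta)^\theta$. Its pair $(a,\zeta)$ is independent of $B$, with law biased by the factor $(a/\zeta)^\theta$. Hence $\langle v^\delta\rangle\le Ct^{-\delta}$, and $\Pr(B_V\ne B)\le C(tV)^{-\delta}$. By Cauchy–Schwarz, (11) is at most $C(1+x)\,t^{-1-\delta}V^{-\delta/2}$.

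Using (4) and integrating over $0<t_o<t<1$, we find that the processes separate with probability at most $CV^{-\delta/2}$. Their degrees have bounded second moments, again by (4). Another application of Cauchy–Schwarz bounds the differing edges whose earlier endpoint is $o$. Mass transport gives the same bound for those whose later endpoint is $o$. ∎

Fix $\ell\ge1$, $R=2\ell+2$ and $1\le M\le V$. In any marked graph, call a vertex *settled* if both of the following hold:

- its ball of radius $2R$ in the level-one graph has at most $M$ vertices;
- it accepts the same edges at levels $\ell$ and $\ell+1$.

Let $F_i$ be $f$ evaluated at the final level-$\ell$ degree and energy of $i$ if $i$ is settled, and $0$ otherwise. By Lemma 1(a), both notions depend only on that ball.

The balls of radius $2R$ about $o$ in $H$ and $H_V$ coincide except with probability $C^\ell/M+CMV^{-c}$. To see this, first discard the event that the $H$-ball of radius $4R$ has more than $M$ vertices, using Lemma 3. Then apply mass transport and the counting bound, at radius $2R$, to the endpoints of the edges in Lemma 4. Together with Lemmas 2 and 3, this shows that in $\mathcal T_V$

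$$
\Pr(o\text{ is not settled})+|\langle F_o\rangle-\mu_\theta(f)|\le C\big(e^{-c\ell}+C^\ell/M+MV^{-c}\big). \tag{12}
$$

### D. From the tree to Euclidean space

Consider a unit Poisson cloud in $\mathbb R^d$, with an extra point $o$ at the origin and independent marks $t,a,\zeta$ as above. Join two points when $v_{ij}\le V$.

**Lemma 5.** *If $V=e^{d/1000}$, then (12) also holds for the Poisson cloud.*

*Proof.* To *open* a vertex means to reveal its neighbors, their marks and the marks of the joining edges. The level-one edges at a vertex are known once all vertices within graph distance 2 of it have been opened.

In this way, explore the ball of radius $2R$ in $H_V\subset\mathcal T_V$, halting if more than $M$ of its vertices are found. Each opening reveals a Poisson number of new vertices, with mean $V$. If none reveals more than $2V$, there are at most $CV^3$ openings and $CV^4$ revealed vertices. Outside an event of probability $CV^3(e^{-V/3}+V^{-4})\le C/V$, these bounds hold and every revealed edge has $v\ge V^{-4}$.

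Embed the tree in $\mathbb R^d$ by giving each edge an independent uniform direction and the length determined by $v$. Let $r$ be the radius of a ball of volume $V$. The new neighbors of an opened vertex then form a unit Poisson process in the ball of radius $r$ around it.

The exploration of the cloud can be coupled to that of the tree, with two possible discrepancies. A new point may fall in a previously opened ball, where it must be discarded. Or the ball being opened may contain an old point other than its center and that center's predecessor. Either event requires two nonadjacent revealed tree vertices at distance at most $r$.

Condition on all marks except the directions, and measure lengths in units of $r$. All squared edge lengths lie in $[0.9,1]$, since $V^{-10/d}>0.9$. The displacement between nonadjacent vertices contains two independent steps $r_1U_1$ and $r_2U_2$, with $U_1,U_2$ uniform on the unit sphere. We use the cap bound $\Pr(U\cdot e\ge s)\le e^{-ds^2/2}$, valid for a unit vector $e$ and $0\le s<1$ [15].

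For any $z$, the inequality $|r_1U_1-z|\le\frac12$ forces $U_1\cdot z\ge0.8|z|$, and is impossible if $z=0$. For $|z'|>\frac12$, the inequality $|r_2U_2-z'|\le1$ forces

$$
U_2\cdot\frac{z'}{|z'|}\ge\frac{|z'|^2-0.1}{2|z'|}\ge0.15 .
$$

Therefore $\sup_z\Pr(|r_1U_1+r_2U_2-z|\le1)\le2e^{-d/100}=2V^{-10}$. There are at most $CV^8$ pairs of revealed vertices. The coupling thus fails with probability at most $C/V$, which is absorbed in (12). ∎

### E. The growing network

In this subsection $d$, $g$ and $V\ge1$ are fixed. Divide space into cubes of side $h$.

Given the past, the density of a new site is at least its infimum on each cube. The resulting piecewise constant function has integral at least

$$
\int\inf_{|z|<2h\sqrt d}g(x+z)\,dx,
$$

which tends to 1 as $h\to0$. We may therefore declare each new site *regular* with conditional probability uniformly close to 1, in such a way that a regular site is uniform in its cube. Sites 1 and 2 are declared irregular.

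Below, $o(N)$ denotes a quantity whose ratio to $N$ vanishes when $N\to\infty$ and then the auxiliary parameters, including $h$, go to their limits. The expected number of irregular sites is $o(N)$.

So is the expected number of occupied cubes, even at fixed $h$. During $L$ steps after time $n$, the center of mass moves by $\sum_{n<j\le n+L}\xi_j/j$, which tends to zero in probability as $n\to\infty$. Given $\eta>0$, all but an expected $\eta L$ of these sites therefore lie, for large $n$, in a ball about $\bar X_n$ whose radius does not depend on $L$. That ball meets a bounded number of cubes. Letting $L\to\infty$ and then $\eta\to0$ proves the claim.

Assign in advance an independent list to each cube $Q$. Its $n$th entry supplies the position and weight of the $n$th regular site in $Q$, and the variables $\zeta$ joining that site to the earlier regular sites in $Q$. Let $n_Q$ be the number of regular sites in $Q$ at time $N$, and measure volumes in $Q$ in units of $h^d/n_Q$. Let $G$ join regular sites of the same cube when $v_{ij}\le V$, and let $H$ now denote its level-one graph.

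**Lemma 6.** *Let $\varphi_i\in[0,1]$ be a function of the marked $G$-ball of fixed radius about $i$ that depends on times only through their order. Then, uniformly in the function,*

$$
\Big\langle\Big|\sum_{i\ \mathrm{regular}}\varphi_i-N\langle\varphi_o\rangle\Big|\Big\rangle=o(N),
$$

*where $\langle\varphi_o\rangle$ is computed in the Poisson cloud.*

*Proof.* Take the first $n$ entries of one list, scaled to a cube of volume $n$. The neighborhood of a uniformly chosen entry converges in total variation to that of $o$ in the cloud. This is the usual binomial-to-Poisson limit in a bounded window.

The value $\varphi_i$ depends only on sites within some fixed Euclidean distance $r_0$ of $i$. Suppose first that it vanishes whenever there are more than $L$ such sites. Changing one entry then changes $\sum_i\varphi_i$ by an amount bounded independently of $n$. Indeed, the affected region can be covered by boundedly many sets of diameter less than $r_0$, each containing at most $L$ nonzero terms.

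By the bounded-differences inequality [16], the probability $\pi_n$ that $|\sum_i\varphi_i-n\langle\varphi_o\rangle|>\eta n$ decays exponentially in $n$. Whether $Q$ receives any regular site is decided before its list is used. The expected total error is consequently at most

$$
\eta N+\langle\#\text{occupied cubes}\rangle\sum_nn\pi_n+o(N)=\eta N+o(N).
$$

To remove the restriction, apply the same result to the indicator that there are at most $L$ sites within distance $r_0$, and let $L\to\infty$. ∎

**Lemma 7.** *The expected number of actual links outside $G$, and the expected number outside $H$, are at most $CNV^{-c}+o(N)$.*

*Proof.* Suppose that a regular site $j$ arrives in a cube $Q$ already holding $n$ regular sites. For every earlier site $k$, let $\hat v_k$ be the volume of a ball of radius $r_{kj}$, in units of $h^d/n$. We first prove the following claim for $1\le x\le V$.

> With an expected $CNx^{-c}+o(N)$ exceptions, every site is regular and links to a regular site $k$ of its own cube with $\hat v_k\le x$ and current mass $m_k\le x$.

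Fix $1\le b\le x$. Call a regular site $j$ *tame* if $n\ge n_0$, if $j$ is at least $\eta h$ from the boundary of $Q$, and if some earlier regular site $l\in Q$ has $\hat v_l\zeta_{lj}^\theta\le ba_l^\theta$. We will let $n_0\to\infty$ and then $\eta\to0$, so the first two conditions exclude $o(N)$ sites.

Since $\hat v_l\le v_{lj}$, the third condition holds whenever $j$ has an earlier $G$-neighbor with $\kappa_{lj}\le ba_l^\theta$. By Lemma 6 and the computation in (10), it excludes an asymptotic fraction at most $\int_0^1e^{-ct\psi(b)}dt\le C/b$.

The target $k$ of a tame site satisfies

$$
\hat v_k\zeta_{kj}^\theta\le b\,m_k^\theta. \tag{13}
$$

Condition on the past and on $j$ being regular in $Q$. Each $\hat v_k$ has density at most $1/n$, so (13) has probability at most $\gamma bm_k^\theta/n$. Given also the position of $j$, it has probability at most $m_k(b/\hat v_k)^\rho$, where $\rho=\min(2,1/\theta)>1$.

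Let $m(Q)$ be the total mass in $Q$ at time $N$, and $I(Q)$ the number of irregular sites there. Masses only increase. Summing the preceding bounds over $k$, the conditional probability that $j$ is tame and has a target of each type below is at most $Z_Q/n$.

| Target | $Z_Q$ |
|---|---|
| $k\in Q$, $m_k>x$ | $\gamma b\,x^{\theta-1}m(Q)$ |
| $k\in Q$, $\hat v_k>x$ | $b^\rho x^{1-\rho}m(Q)/(\rho-1)$ |
| $k\in Q$ irregular, $m_k\le x$ | $\gamma b\,x^\theta I(Q)$ |
| $k\notin Q$ | $C_{d,\eta}\,b^\rho n_0^{1-\rho}\sum_{Q'}m(Q')\,[1+D(Q,Q')/h]^{-d\rho}$ |

Here $D(Q,Q')$ is the distance between the centers of the cubes. The expected number of links of each type is at most

$$
\Big\langle\sum_Q\sum_{n=1}^{n_Q}\min(1,Z_Q/n)\Big\rangle\le2\Big\langle\sum_Q\sqrt{n_QZ_Q}\Big\rangle\le2\Big(N\sum_Q\langle Z_Q\rangle\Big)^{1/2}.
$$

We have $\sum_Q\langle m(Q)\rangle\le(2+\langle w\rangle)N$, and the lattice sum in the last row converges because $\rho>1$. The last two rows therefore contribute $o(N)$. Taking $b$ to be a sufficiently small power of $x$ proves the claim.

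Now apply the claim with $x=\sqrt V$. A link with $\hat v_k\le\sqrt V$ has $v_{kj}\le V$ unless $n<n_Q/\sqrt V$. This last condition concerns at most $N/\sqrt V+o(N)$ sites on average, which proves the bound for $G$.

By Lemma 1(b), an actual link in $G\setminus H$ has a target that previously received a link outside $G$. Each such target receives at most $x$ links while its mass is at most $x$. A second application of the claim bounds the expected number of links outside $H$ by $CN(xV^{-c}+x^{-c})+o(N)$. Choose $x$ to be a small power of $V$. ∎

**Proof of Theorem 1.** Take $V=e^{d/1000}$. Consider a settled regular site whose $H$-ball of radius $R$ touches no actual link outside $H$. By Lemma 1(c), its received links lie between its acceptances at levels $\ell$ and $\ell+1$. These sets agree, so $f(k_i,\varepsilon_i)=F_i$.

By the counting bound, each actual link outside $H$ spoils at most $2M$ settled sites. Apply Lemma 7 to these links. Apply Lemma 6 to $F_i$ and to the indicator of being settled, both of which are determined by the $G$-ball of radius $2R+3$. Lemma 5 then bounds the left side of (6) by

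$$
C\big(e^{-c\ell}+C^\ell/M+MV^{-c}\big),
$$

where we may assume $c\le1$. Take $M=V^{c/2}$ and $\ell=\lceil\delta\ln V\rceil$, with $\delta>0$ small enough. All three terms are then bounded by a constant times a negative power of $V$, which proves (6). ∎

### F. Comparison with the $q$-exponential and with $P(w)$

Let $\bar p_\theta(x)=\mu_\theta(\varepsilon>x)$. The energy exceeds $x$ exactly when $Y$ leaves every state $s_j\le x$ before time $T$. Hence

$$
\bar p_\theta(x)=\Big\langle\prod_{j:\,s_j\le x}\frac{s_j^\theta}{\lambda_*+s_j^\theta}\Big\rangle. \tag{14}
$$

**Proposition 2.** *(a) For the weights (2) with $w_c=0$,*

$$
\bar p_\theta(x)=\exp\Big[-\frac2\tau\int_0^x\frac{dy}{1+y^\theta/\lambda_*}\Big],\qquad\int_0^\infty\bar p_\theta(x)\,dx=\tau, \tag{15}
$$

*where the second equation fixes $\lambda_*$. At $\theta=0$ this gives $e^{-x/\tau}$. As $\theta\uparrow1$ it tends to $(1+x/\tau)^{-2}$.*

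*(b) If $0<\theta<1$ and $w$ has a finite exponential moment, as in (2), then*

$$
-\ln\bar p_\theta(x)\sim\frac{2\lambda_*}{(1-\theta)\langle w\rangle}\,x^{1-\theta},\qquad x\to\infty. \tag{16}
$$

*(c) At $\theta=0$, the energy law under $\mu_0$ equals $P$ if and only if $P$ is exponential. For the weights (2), their total variation distance is at most $6(w_c/\tau)^2$.*

*Proof.* (a) The $s_j$ form a Poisson process of rate $2/\tau$. Its generating functional turns (14) into (15). At $\theta=0$ we have $\lambda_*=1$.

For fixed $\lambda>\tau/2$, dominated convergence shows that the integral of the survival function tends to $\lambda\tau/(2\lambda-\tau)$ as $\theta\uparrow1$. The integral is decreasing in $\lambda$, so $\lambda_*\to\tau$.

(b) The product in (14) is $\exp[-\sum_{s_j\le x}\ln(1+\lambda_*s_j^{-\theta})]$. By the law of large numbers, the sum is almost surely asymptotic to the right side of (16). This gives the required lower bound on $\bar p_\theta$.

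For the upper bound, fix $\eta>0$. By Chernoff's bound, $s_j\le j\langle a\rangle+\eta x$ for all $j\le x/\langle a\rangle$, except with probability exponentially small in $x$. On this event the sum is at least

$$
(1-o(1))\,\frac{\lambda_*}{\langle a\rangle}\int_{\eta x}^xy^{-\theta}dy .
$$

Let $\eta\to0$.

(c) Here $\Pr(K=k)=2^{-k}$, independently of the weights. The first assertion is a classical characterization of the exponential law [17], and we recall the argument. If $\phi$ is the Laplace transform of $w$, equality of the laws means $\phi(s)=\phi(s/2)/[2-\phi(s/2)]$. Thus $\chi=1/\phi-1$ satisfies $\chi(s)=2\chi(s/2)$, which holds precisely when $\chi(s)=\langle w\rangle s$.

Put $y=w_c/\tau$. The ratio of (2) to $e^{-w/\tau}/\tau$ is at least $1$ above $w_c$, and at least $1-2y$ below it. The exponential law gives mass at most $y$ to $(0,w_c)$, so the two weight laws are within distance $2y^2$. Since $\langle K\rangle=2$, their energy laws are within $4y^2$. The triangle inequality gives $6y^2$. ∎

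The limit in (a) has density $(2/\tau)(1+\varepsilon/\tau)^{-3}$, which is the non-spatial solution of [14]. It is exactly the $q$-exponential $e_q^{-\beta_q\varepsilon}$, up to normalization, with $q=4/3$ and $\tau\beta_q=3$. At the other end, $q=1$ and $\tau\beta_q=1$. The corresponding fitted values of $\tau\beta_q$ in [4] are $3.33$ and $1.14$.

Between the two ends, (16) excludes a $q$-exponential for every $q$. For example, at $\alpha_A=2d$ and $w_c=0$,

$$
\bar p_{1/2}(x)=\big(1+\sqrt x/\lambda_*\big)^{4\lambda_*^2/\tau}\,e^{-4\lambda_*\sqrt x/\tau}.
$$

Part (c) shows that the two conditions $w_c\to0$ and $\tau\to\infty$ of [4] are instances of the single condition $w_c/\tau\to0$.

### G. The correction in finite dimension

The error in Theorem 1 cannot be removed. Join each point of the marked Poisson cloud to its nearest earlier point, and let $D_d$ be the number of links received by $o$. Casse [7] proved that the mean number of siblings, $S_d=\langle D_d(D_d-1)\rangle$, satisfies

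$$
S_1=1+\ln2,\qquad 2-S_d\sim\frac{2\sqrt{2\pi}}{3\sqrt d}\Big(\frac{\sqrt3}{2}\Big)^d\quad(d\to\infty). \tag{17}
$$

**Proposition 3.** *At $\theta=0$, for every $g$, the left side of (6) is at least $c|2-S_d|^3$. It is thus positive for $d=1$, and at least $e^{-Cd}$ for all large $d$.*

*Proof.* At $\theta=0$, $H$ joins each site to its nearest earlier $G$-neighbor. This is its actual link whenever the actual link lies in $G$. Lemmas 6 and 7, with $V\to\infty$ at fixed $d$, show that the degree distribution converges to that of $1+D_d$.

A later point at time $t$ and volume $v$ from $o$ can link to $o$ only if the corresponding ball contains no earlier point. This has probability $e^{-tv}$. The Mecke formula and Hölder's inequality give

$$
\langle D_d(D_d-1)\cdots(D_d-n+1)\rangle\le\int_0^1\Big(\int_{t_o}^1\!\int_0^\infty e^{-tv/n}dv\,dt\Big)^ndt_o=n^n\,n!\,.
$$

In particular, $\langle D_d^3\rangle$ is bounded uniformly in $d$.

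Under $\mu_0$, the variable $D'=K-1$ has $\langle D'(D'-1)\rangle=2$. For any coupling, Hölder's inequality gives $|2-S_d|\le C\Pr(D_d\ne D')^{1/3}$. Choose an optimal coupling and use (17). ∎

At $\theta=0$ the links are independent of the weights. For $w_c=0$, the energy law is then a mixture of gamma laws whose Laplace transform determines the degree law. Hence the limiting $p(\varepsilon)$ differs from $P(w)$ in $d=1$ and in every sufficiently large finite dimension, even at $\alpha_A=\infty$.

## IV. CONCLUSIONS

For $\alpha_A>d$, the dependence on $\alpha_A/d$ and the insensitivity to $\alpha_G$ seen in simulations hold up to an error exponentially small in the dimension. The scaling function is $\mu_{d/\alpha_A}$, given by (5). It arises because competitors become independent in high dimension, and the race (3) then converts linear preference in energy into preference of exponent $d/\alpha_A$.

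Any formula depending only on $\alpha_A/d$ that is exact in all dimensions must equal this function. The $q$-exponential with $q=1+\frac13e^{1-\alpha_A/d}$ is therefore an approximation. For $w_c=0$, Eq. (15) replaces it with no fitted parameter. It also recovers $q=4/3$ at one end of the range and $p(\varepsilon)=P(w)$ at the other.

The constants in Theorem 1 have not been optimized, and the theorem gives no useful numerical error bound for $d\le4$. Equation (16) describes the tail of the scaling function; a total variation estimate does not determine the extreme tail at fixed $d$. Finding the best exponent $c$ as a function of $\alpha_A/d$ remains open.
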